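\documentclass[12pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}
\title{Genera missed by congruence surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

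\begin{abstract}
Breuillard and Reid asked whether there is a closed congruence arithmetic hyperbolic surface of every genus. We show that surfaces with trace field of degree at most five, of arbitrary level, realize only $x/(\log x)^{1+o(1)}$ of the genera up to $x$. We also show that, for almost every prime $k$, no congruence surface of genus $k+1$ has a trace field that is Galois over a field of degree at most five. In the second result the degree of the trace field is not bounded. The question for unrestricted trace fields remains open.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a totally real number field, and let $B$ be a quaternion algebra over $F$ that is split at exactly one real place. The elements of norm one in a maximal order of $B$ give a lattice in $\PSL(2,\R)$, and a lattice $\Gamma$ commensurable with it is called \emph{arithmetic}, with (invariant) \emph{trace field} $F$. It is a \emph{congruence group} if it contains the image of a principal congruence subgroup of the norm one group of some maximal order. If moreover $\Gamma$ is cocompact and torsion-free, we call $\Gamma\backslash\h$ a \emph{congruence surface}. The cyclic covers of an arithmetic surface of genus two provide arithmetic surfaces of all genera. Breuillard and Reid (see \cite{AM}) asked about the congruence case:
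\begin{enumerate}[label=(Q)]
\item Does every integer $g\geq2$ occur as the genus of a congruence surface?
\end{enumerate}

Long, Maclachlan and Reid \cite{LMR} proved that each genus is attained by only finitely many conjugacy classes of congruence groups. Albers and Miller \cite{AM} considered the surfaces given by the full norm one group of a maximal order, and found by computation that none of them has genus $212$. In the non-compact setting, Csirik, Wetherell and Zieve \cite{CWZ} showed that the genera of the modular curves $X_0(N)$ have density zero. The difficulty in (Q) is that the field, the algebra, the level and the subgroup at that level all vary.

\vspace{0.2cm}

Our results put no restriction on the algebra, the level or the subgroup. They give a negative answer for two classes of fields.

\begin{theorem}\label{thm:prime}
For all primes $k\leq x$, with $O(x/(\log x)^2)$ exceptions, there is no congruence surface of genus $k+1$ whose trace field is a Galois extension of a number field of degree at most $5$.
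\end{theorem}

In particular, infinitely many genera are missed by all Galois trace fields and all trace fields of degree at most five taken together. For the latter fields we can count the genera that do occur.

\begin{theorem}\label{thm:count}
The number of integers $g\leq x$ that are the genus of a congruence surface with trace field of degree at most $5$ is $x/(\log x)^{1+o(1)}$.
\end{theorem}

The number five enters only through the following statement, which is a weak form of Linnik's conjecture and is known for $e=5$:
\begin{enumerate}[label=$\mathrm{L}(e)$:,leftmargin=4em]
\item for each $\varepsilon>0$, there are $O_{e,\varepsilon}(X^{1+\varepsilon})$ totally real fields of degree at most $e$ and discriminant at most $X$.
\end{enumerate}
We prove both theorems with $5$ replaced by any $e$ for which $\mathrm L(e)$ holds. We stress that they fall short of a complete answer to (Q). For example, they say nothing unconditional about sextic fields with Galois group $S_6$ (Remark~\ref{rem:limit}).

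The proofs start by writing $g-1$ as $|\zeta_F(-1)|$ times a power of two times a product of local indices. The local indices are, for the most part, small multiples of shifted primes, and an argument of Erd\H{o}s \cite{Erd} on the values of Euler's function shows that their products are rare. When $g-1=k$ is a typical prime, no local index is divisible by $k$, so $k$ divides $\zeta_F(-1)$ exactly once. The $k$-part of $K_2(\OO_F)$ is then cyclic of order $k$, and automorphisms of $F$ act on it through a character. This lets us replace a Galois extension by a cyclic one, and cyclic extensions can be counted.

The same proof shows what a positive answer to (Q) would require.

\begin{corollary}\label{cor:fields}
Suppose that every sufficiently large integer is the genus of a congruence surface. Then, for large $x$, there are $\gg x/\log x$ distinct trace fields of arithmetic surfaces of genus at most $x+1$.
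\end{corollary}

By contrast, under $\mathrm L(e)$ only $O(x^{1-\delta})$ trace fields of congruence surfaces of genus at most $x+1$ have degree at most $e$, for some $\delta=\delta(e)>0$ (Lemma~\ref{lem:disc}).

\subsection*{Notation}
We write $\h$ for the hyperbolic plane. For a totally real field $F$, we denote by $n$ its degree, by $\OO_F$ its ring of integers, by $d_F$ its discriminant, by $h(F)$ its class number, and by $h_2(F)$ the order of the $2$-torsion of its class group. A prime $\p$ of $F$ has norm $N\p$ and residue characteristic $p$, and $\OO_\p$ is the completion of $\OO_F$ at $\p$. The valuation at a prime $k$ is $v_k$, and $\Omega(m)$ is the number of prime factors of $m$, counted with multiplicity. The functional equation of the Dedekind zeta function gives
\begin{equation}\label{eq:zeta}
|\zeta_F(-1)|=\frac{d_F^{3/2}\,\zeta_F(2)}{(2\pi^2)^n},\qquad\text{so}\qquad
\frac{d_F^{3/2}}{(2\pi^2)^n}\leq|\zeta_F(-1)|\leq d_F^{3/2}.
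\end{equation}

\section{The genus of a congruence surface}

In this section we factor $g-1$ into a term depending on the field and a product of local terms.

For a finite set $T$ of primes of $F$, let $V(T)\subset F^\times/F^{\times2}$ be the group of classes of totally positive elements whose valuation is even at every prime outside $T$. Its order is a power of two. The classes with even valuation everywhere form an extension of the $2$-torsion of the class group by $\OO_F^\times/\OO_F^{\times2}$. Hence
\begin{equation}\label{eq:V}
|V(\emptyset)|\leq2^nh_2(F),\qquad |V(T\cup\{\p\})|\leq2\,|V(T)|.
\end{equation}
For disjoint finite sets $R$ and $S$ of primes of $F$, put
\[
\mu(F,R,S):=\frac{2^{1-n}|\zeta_F(-1)|}{|V(R\cup S)|}\prod_{\p\in R}(N\p-1)\prod_{\p\in S}(N\p+1).
\]

Let $B$ be a quaternion algebra over $F$ that is split at $r\geq1$ real places and whose set of finite ramified primes is $R$. Let $E\subset B$ be an Eichler order of level $\prod_{\p\in S}\p$, and let $E^1$ be its group of elements of norm one. We denote by $\Gamma_E^1$ the image of $E^1$ in $\PSL(2,\R)^r$, and by $\Gamma_E$ the image of the group of elements of totally positive norm that normalize $E$. We use the following facts, due to Eichler, Shimizu and Borel (see \cite{Bor} and \cite{Voi}):
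\begin{itemize}
\item The reduced norm induces an isomorphism $\Gamma_E/\Gamma_E^1\simeq V(R\cup S)$.
\item The volume of $\Gamma_E\backslash\h^r$ is $(4\pi)^r\mu(F,R,S)$.
\item When $r=1$, each arithmetic lattice arising from $B$ lies in $\Gamma_E$ for some choice of $S$ and $E$.
\item The group $E^1$ is dense in $\prod_\p E_\p^1$ (strong approximation).
\end{itemize}
For $\p\notin R\cup S$ we have $E_\p^1\simeq\SL(2,\OO_\p)$. For $\p\in R$, respectively $\p\in S$, the group $E^1_\p$ has a normal pro-$p$ subgroup of index $N\p+1$, respectively $N\p-1$.

\begin{lemma}\label{lem:mu}
There is an absolute constant $c_0>0$ such that $\mu(F,R,S)\geq c_0$ for all $F$, $R$ and $S$. Moreover, $\mu(F,R,S)\geq c_0(N\p-1)/2$ for every $\p\in R\cup S$.
\end{lemma}
\begin{proof}
For $F=\Q$ the definition gives $\mu\geq1/24$. If $n\geq2$, choose $r\in\{1,2\}$ so that $n-r+|R|$ is even. There is then an algebra $B$ as above, so $(4\pi)^r\mu(F,R,S)$ is the covolume of a lattice in $\PSL(2,\R)^r$. These covolumes are bounded away from zero by the Kazhdan--Margulis theorem \cite{KM}. For the second assertion, apply the first to the sets obtained by deleting $\p$, and use \eqref{eq:V}.
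\end{proof}

\begin{proposition}\label{prop:genus}
Consider a congruence surface of genus $g$ with trace field $F$. There are disjoint finite sets $R,S$ of primes of $F$ and an integer $t\geq0$ such that
\begin{equation}\label{eq:genus}
g-1=\mu(F,R,S)\,2^t\prod_\p j_\p .
\end{equation}
Here $j_\p$ is the index of an open subgroup of $E_\p^1$, and $j_\p=1$ for all but finitely many $\p$.
\end{proposition}
\begin{proof}
Write the surface as $\Gamma\backslash\h$ with $\Gamma\subseteq\Gamma_E$. Its area is $4\pi(g-1)$, so $g-1=\mu(F,R,S)\,[\Gamma_E:\Gamma]$. We have
\[
[\Gamma_E:\Gamma]=[\Gamma_E:\Gamma\,\Gamma_E^1]\cdot[E^1:\Lambda],
\]
where $\Lambda\subseteq E^1$ is the preimage of $\Gamma\cap\Gamma^1_E$. The first factor is a power of two.

Any two orders of $B$ are commensurable as lattices. Since $\Gamma$ is a congruence group, it follows that $\Lambda$ contains $E^1\cap(1+mE)$ for some integer $m\geq1$. By strong approximation, $[E^1:\Lambda]$ equals the index of the closure of $\Lambda$ in $\prod_\p E^1_\p$, and this closure is open. Finally, a subgroup $H$ of a product $G_1\times G_2$ has index $[G_1:\mathrm{pr}_1H]\cdot[G_2:H\cap G_2]$. Applying this to the primes dividing $m$, one at a time, gives \eqref{eq:genus}.
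\end{proof}

It will be convenient to regroup the factors. For $\p\notin R\cup S$, put $i_\p=j_\p$. For $\p\in R\cup S$, put
\[
i_\p=\tfrac12(N\p\mp1)\,j_\p\quad\text{if }p\neq2,\qquad i_\p=(N\p\mp1)\,j_\p\quad\text{if }p=2,
\]
with the upper sign for $R$ and the lower sign for $S$. In every case $i_\p$ is a positive integer, and it is a power of $p$ times a divisor of $N\p^2-1$. At most $n$ primes lie over $2$, so \eqref{eq:V} and \eqref{eq:genus} give
\begin{equation}\label{eq:regroup}
g-1=b_F\,2^u\prod_\p i_\p,\qquad b_F:=\frac{|\zeta_F(-1)|}{8^n\,h_2(F)},
\end{equation}
for some integer $u\geq0$.

The indices at the primes outside $R\cup S$ are restricted as follows.

\begin{lemma}\label{lem:local}
Let $j>1$ be the index of an open subgroup $H$ of $\SL(2,\OO_\p)$.
\begin{enumerate}
\item If $j$ is not a power of $p$, then $j\geq(N\p-1)/2$.
\item If $p\geq61$, then either $j\geq p(p-1)/2$, or else $N\p=p$ and $j=c(p+1)$ for some $c\mid p-1$.
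\end{enumerate}
\end{lemma}
\begin{proof}
The kernel $U$ of reduction modulo $\p$ is a pro-$p$ group. Thus $j=p^aj'$, where $j'$ is the index of the image $H'$ of $H$ in $\SL(2,\OO_F/\p)$. By Dickson's classification \cite[II.8]{Hup}, either $j'=1$ or $j'\geq(N\p-1)/2$. This proves (1).

Now let $p\geq61$, and suppose first that $j'=1$. We claim that $j\neq p$. Otherwise $U$ acts transitively on the $p$ cosets of $H$, and so the image of $\SL(2,\OO_\p)$ in the symmetric group $S_p$ has a normal subgroup of order $p$. This image is then nontrivial and solvable, which is impossible because $\SL(2,\OO_\p)$ is perfect. Hence $j\geq p^2$.

Suppose next that $j'>1$. If $a\geq1$ or $N\p\geq p^2$, then $j\geq p(p-1)/2$. There remains the case in which $j=j'$ and $H'$ is a proper subgroup of $\SL(2,\F_p)$, and we use Dickson's classification again. If $p$ divides $|H'|$, then $H'$ lies in a Borel subgroup and $j=c(p+1)$ with $c\mid p-1$. If not, then $|H'|\leq\max(120,2(p+1))=2(p+1)$, and $j\geq p(p-1)/2$.
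\end{proof}

\section{Preliminaries on totally real fields}

We list here the results on number fields that the two proofs require.

\subsection{Counting fields}\label{s:count} (see \cite{DH,CDO,Bha05,Bha10}): There are $O(X)$ number fields of degree at most $5$ whose discriminant has absolute value at most $X$. Thus $\mathrm L(5)$ holds.

\subsection{Class numbers}\label{s:class} (see \cite[\S3]{BGLS} and \cite{BSTTTZ}): For every totally real field, $h(F)\leq100\,d_F$. For fields of a fixed degree $n$ and any $\varepsilon>0$,
\[
h(F)\ll_{n,\varepsilon}d_F^{1/2+\varepsilon},\qquad h_2(F)\ll_{n,\varepsilon}d_F^{1/2-1/(2n)+\varepsilon}.
\]
The first of these two bounds is classical. The second is the theorem of Bhargava, Shankar, Taniguchi, Thorne, Tsimerman and Zhao.

\subsection{The degree of the trace field}\label{s:degree} (see \cite{CF} and \cite[\S3]{BGLS}): The trace field of an arithmetic surface of genus $g\geq2$ has degree $n\ll\log g$, with an absolute implied constant.

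\subsection{The value $\zeta_F(-1)$}\label{s:K2} (see \cite{Ser} and \cite{Wil}): Let $w_2(F)$ be the largest integer $w$ such that the Galois group over $F$ of the field of $w$th roots of unity is killed by $2$. Then $w_2(F)\,|\zeta_F(-1)|$ is an integer. By the theorem of Wiles on the Birch--Tate conjecture, its odd part is the odd part of the order of the finite group $K_2(\OO_F)$.

The integer $w=w_2(F)$ satisfies $\varphi(w)\leq n\,|(\Z/w\Z)^\times[2]|$, so that $w\ll n^2$. Each prime factor of $w$ is at most $2n+1$. Therefore
\begin{equation}\label{eq:BT}
v_k(\zeta_F(-1))=v_k(|K_2(\OO_F)|)\qquad\text{for every prime }k>2n+1.
\end{equation}

\vspace{0.2cm}

We draw two consequences.

\begin{lemma}\label{lem:disc}
Let $F$ be the trace field of a congruence surface of genus $g\leq x+1$, where $x\geq2$.
\begin{enumerate}
\item We have $d_F\leq x^{C}$ for an absolute constant $C$.
\item If $n\leq n_0$, then $b_F\gg d_F^{1+1/(3n_0)}$ and $d_F\ll x^{1-\delta}$. Here $\delta>0$ and the implied constants depend only on $n_0$.
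\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:regroup} and \eqref{eq:zeta},
\[
x\geq b_F\geq\frac{d_F^{3/2}}{(16\pi^2)^n\,h_2(F)}.
\]
For (1), use $h_2(F)\leq100\,d_F$ together with \ref{s:degree}. For (2), use the last bound in \ref{s:class}.
\end{proof}

\begin{lemma}\label{lem:cyclic}
Let $F/F_1$ be a Galois extension of totally real fields, and let $k>2[F:\Q]+1$ be a prime with $v_k(\zeta_F(-1))=1$. Then there is an intermediate field $F_0$, cyclic over $F_1$, with $v_k(\zeta_{F_0}(-1))\geq1$.
\end{lemma}
\begin{proof}
By \eqref{eq:BT}, the $k$-part of $K_2(\OO_F)$ is generated by an element $\xi$ of order $k$. The group $\Gal(F/F_1)$ acts on it through a character with values in $\F_k^\times$. Let $H$ be the kernel of this character and put $F_0=F^H$, which is cyclic over $F_1$.

The group $K_2(\OO_F)$ injects into $K_2(F)$, where the transfer to $F_0$ followed by the natural map back to $F$ is $\sum_{\sigma\in H}\sigma$. This composite sends $\xi$ to $|H|\,\xi$, which is nonzero since $|H|<k$. So the transfer of $\xi$ is an element of order $k$ in $K_2(\OO_{F_0})$. Now apply \eqref{eq:BT} to $F_0$.
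\end{proof}

\section{Surfaces whose genus is one more than a prime}

Call a prime $k$ \emph{exceptional} if $mk+1$ or $mk-1$ is a prime power for some integer $m$ with $1\leq m\leq 2/c_0+1$. By Brun's sieve \cite[Chapter~3]{MV}, there are $O(x/(\log x)^2)$ exceptional primes up to $x$; proper prime powers account for only $O(\sqrt x)$ of them. The next result holds for arbitrary trace fields.

\begin{proposition}\label{prop:prime}
Let $k$ be a sufficiently large prime that is not exceptional. If $F$ is the trace field of a congruence surface of genus $k+1$, then $v_k(\zeta_F(-1))=1$.
\end{proposition}
\begin{proof}
By \eqref{eq:regroup}, it is enough to show that $k$ divides no $i_\p$. From \eqref{eq:genus} and Lemma~\ref{lem:mu} we get
\begin{equation}\label{eq:small}
j_\p\leq\frac{k}{c_0}\quad\text{for all }\p,\qquad (N\p-1)\,j_\p\leq\frac{2k}{c_0}\quad\text{for }\p\in R\cup S.
\end{equation}

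Suppose that $k\mid i_\p$ and $k\neq p$. Then $k\mid N\p^2-1$. We also have $N\p-1\leq2k/c_0$. For $\p\in R\cup S$ this is immediate from \eqref{eq:small}. For other $\p$ it follows from \eqref{eq:small} and Lemma~\ref{lem:local}(1), since $j_\p=i_\p$ is not a power of $p$. Hence $N\p=mk\pm1$ with $1\leq m\leq2/c_0+1$, and $k$ is exceptional, contrary to assumption.

Suppose that $k\mid i_\p$ and $k=p$. Then $k\mid j_\p$. If $\p\in R\cup S$, this gives $(N\p-1)j_\p\geq k(k-1)$. Otherwise Lemma~\ref{lem:local}(2) gives $j_\p\geq k(k-1)/2$, because the numbers $c(p+1)$ appearing there are prime to $p$. For large $k$, both conclusions contradict \eqref{eq:small}.
\end{proof}

We also record that one field can account for only a few primes. Suppose that a totally real field $F_0$ has degree $O(\log x)$ and discriminant at most $x^C$. By \eqref{eq:zeta} and \ref{s:K2}, the numerator of $\zeta_{F_0}(-1)$ is at most $x^{O(1)}$ in absolute value. Hence
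\begin{equation}\label{eq:few}
\#\{k\in(x/2,x]\text{ prime}:v_k(\zeta_{F_0}(-1))\geq1\}=O(1).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:prime}]
Fix $e$ such that $\mathrm L(e)$ holds; implied constants may depend on $e$ and on a small $\varepsilon>0$. Let $x$ be large. Consider the non-exceptional primes $k\in(x/2,x]$ for which there is a congruence surface of genus $k+1$ whose trace field $F$ is Galois over a field $F_1$ of degree at most $e$. We show that there are $O(x^{1-\delta'})$ such primes, for some $\delta'>0$. The theorem then follows by summing over dyadic intervals.

By \ref{s:degree}, we have $k>2n+1$. Proposition~\ref{prop:prime} and Lemma~\ref{lem:cyclic} therefore provide a cyclic extension $F_0/F_1$ inside $F$ with $v_k(\zeta_{F_0}(-1))\geq1$. By Lemma~\ref{lem:disc}(1) and \eqref{eq:few}, it suffices to bound the number of fields $F_0$ that can arise. Put $m=[F:F_1]$.

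If $m=1$, then $F_0=F$ has degree at most $e$, and its discriminant is $O(x^{1-\delta})$ by Lemma~\ref{lem:disc}(2). The required bound follows from $\mathrm L(e)$.

Let $m\geq2$. By class field theory, $F_0$ is cut out by a ray class character $\chi$ of $F_1$ that is unramified at infinity. Let $s=[F_0:F_1]$ be its order, which divides $m$, and let $\f$ be its conductor. For each $\p\mid\f$, the powers of $\chi$ whose conductor has smaller exponent at $\p$ than $\f$ form a proper subgroup of $\langle\chi\rangle$. So at least $s/2$ powers of $\chi$ have the full exponent, and the conductor--discriminant formula gives $d_{F_0}\geq d_{F_1}^{s}(N\f)^{s/2}$. Since $d_F\geq d_{F_0}^{m/s}$, we obtain
\begin{equation}\label{eq:conductor}
d_{F_1}^2\,N\f\leq d_F^{2/m}.
\end{equation}

We now count the pairs $(F_1,\chi)$ with $d_{F_1}^2N\f\leq Y$. The field $F_1$ has $O(Z^{1+\varepsilon})$ ideals of norm at most $Z$, uniformly in $F_1$. There are at most $h(F_1)N\f$ characters modulo $\f$. The number of those with order dividing $m$ is at most $h(F_1)$ times the number of characters of $(\OO_{F_1}/\f)^\times$ of order dividing $m$, and so is $O_m(h(F_1)(N\f)^\varepsilon)$. By \ref{s:class} and $\mathrm L(e)$, the series $\sum_{F_1}h(F_1)\,d_{F_1}^{-2}$ converges. It follows that there are
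\[
O(Y^{2+\varepsilon})\ \text{pairs in all},\qquad O_m(Y^{1+2\varepsilon})\ \text{pairs with }\chi^m=1.
\]

If $m\geq8C$, then \eqref{eq:conductor} and Lemma~\ref{lem:disc}(1) allow us to take $Y=x^{1/4}$. All these values of $m$ together contribute $O(x^{1/2+\varepsilon})$ fields $F_0$. If $2\leq m<8C$, then $F$ has bounded degree, and Lemma~\ref{lem:disc}(2) allows us to take $Y\ll x^{1-\delta}$. Each of these finitely many values of $m$ contributes $O(x^{(1-\delta)(1+2\varepsilon)})$ fields. Taking $\varepsilon$ small finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fields}]
There are $\gg x/\log x$ non-exceptional primes $k$ in $(x/2,x]$. For each of them, choose a congruence surface of genus $k+1$. By Proposition~\ref{prop:prime}, Lemma~\ref{lem:disc}(1) and \eqref{eq:few}, any one trace field occurs only $O(1)$ times.
\end{proof}

\section{Trace fields of bounded degree}

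In this section we prove Theorem~\ref{thm:count}. Again fix $e$ such that $\mathrm L(e)$ holds.

\subsection{The local factors}
We define two sets of integers, neither of which depends on the field. Let $\cA$ be the set of integers $i\geq2$ of the form $i=p^ac$, where $p$ is prime, $a\geq0$, $c\mid p^{2f}-1$ for some $1\leq f\leq e$, and either $p<61$ or $i\geq p(p-1)/2$. In particular $2\in\cA$. Let
\[
\cB:=\Bigl\{\tfrac12\,c\,(p+\eta)\;:\;p\geq61\text{ prime},\ \eta=\pm1,\ c\mid p-\eta\Bigr\}.
\]
Let $\cM$ be the set of all finite products of elements of $\cA\cup\cB$, including the empty product.

\begin{lemma}\label{lem:inM}
If a congruence surface of genus $g$ has trace field $F$ of degree at most $e$, then $g-1\in b_F\,\cM$.
\end{lemma}
\begin{proof}
By \eqref{eq:regroup}, we must check that each $i_\p>1$ lies in $\cM$. If $p<61$, then $i_\p\in\cA$. Let $p\geq61$. If $\p\notin R\cup S$, then Lemma~\ref{lem:local}(2) gives $i_\p\in\cA$ or $i_\p\in2\cB$. If $\p\in R\cup S$, and either $N\p\geq p^2$ or $p\mid j_\p$, then $i_\p\geq p(p-1)/2$ and $i_\p\in\cA$. In the remaining case $N\p=p$, and $j_\p$ divides $p+1$ for $\p\in R$ and $p-1$ for $\p\in S$. Then $i_\p\in\cB$.
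\end{proof}

\begin{lemma}\label{lem:generators}
The following estimates hold for $z\geq2$.
\begin{enumerate}
\item The set $\cA$ has $O(z^{3/4})$ elements up to $z$.
\item The set $\cB$ has $O(z/\log z)$ elements up to $z$.
\item For fixed $K$, let $\cB_K\subseteq\cB$ consist of the elements that have a representation with $\Omega(p+\eta)\leq K$. Then $\sum_{s\in\cB_K}1/s<\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), there are $O(\sqrt z)$ choices of $p$ and $O(\log z)$ choices of $a$, and the divisor bound leaves $z^{o(1)}$ choices of $c$.

For (2), note that $c\ll\sqrt z$, since $c\leq p+1$. Given $c$ and $\eta$, we count primes $p\leq2z/c+1$ with $p\equiv\eta\pmod c$. For $c\leq z^{1/4}$, the Brun--Titchmarsh inequality bounds their number by $O(z/(c\,\varphi(c)\log z))$. For larger $c$ we use the trivial bound $O(z/c^2+1)$. Summing over $c$ gives the claim.

For (3), let $y$ be large, and let $p\in(y/2,y]$ satisfy $\Omega(p+\eta)\leq K$. Write $p+\eta=a\ell$, where $\ell$ is the largest prime factor. Then $a\ll y^{1-1/K}$ and $\Omega(a)<K$. For each $a$, Brun's sieve gives $O_K(y/(\varphi(a)(\log y)^2))$ primes $\ell$ in this range for which $a\ell-\eta$ is prime. Summing over $a$, there are $O_K(y(\log\log y)^K/(\log y)^2)$ such primes $p$. Since $\sum_{c\mid p-\eta}1/c\ll\log\log y$, they contribute $O_K((\log\log y)^{K+1}/(\log y)^2)$ to the series. This is summable as $y$ runs over the powers of two.
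\end{proof}

\subsection{Products of local factors}
The next proof follows the method used by Erd\H{o}s \cite{Erd} to count the values of $\varphi$.

\begin{proposition}\label{prop:M}
The set $\cM$ has at most $x/(\log x)^{1+o(1)}$ elements up to $x$.
\end{proposition}
\begin{proof}
Put $L=\log\log x$. We first show that
\begin{equation}\label{eq:recip}
\sum_{m\in\cM,\ m\leq x}\frac1m=(\log x)^{o(1)}.
\end{equation}
Fix $\varepsilon\in(0,1/2)$ and an integer $K\geq4/\varepsilon$. Each $m\in\cM$ is a product $m_0m_1$, where $m_0$ is a product of elements of $\cA\cup\cB_K$ and $m_1$ is a product of elements of $\cB\setminus\cB_K$. By parts (1) and (3) of Lemma~\ref{lem:generators}, the sum of $1/m_0$ over all possible $m_0$ is $O_K(1)$.

By part (2), $\sum_{s\in\cB,\,s\leq x}1/s\ll L$. So the numbers $m_1\leq x$ that are products of at most $\varepsilon L$ factors have reciprocal sum at most
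\[
\varepsilon^{-\varepsilon L}\prod_{s\in\cB,\ s\leq x}\Bigl(1-\frac\varepsilon s\Bigr)^{-1}\leq(\log x)^{\varepsilon\log(1/\varepsilon)+O(\varepsilon)}.
\]
Every $s\in\cB\setminus\cB_K$ has $\Omega(s)\geq K$, so each of the other $m_1$ has $\Omega(m_1)\geq4L$. Their reciprocal sum is at most
\[
(3/2)^{-4L}\sum_{m\leq x}\frac{(3/2)^{\Omega(m)}}{m}\ll(\log x)^{3/2-4\log(3/2)}\ll1.
\]
As $\varepsilon$ is arbitrary, \eqref{eq:recip} follows.

Now put $y=x^{1/L}$. The number of integers up to $x$ with no prime factor above $y$ is $x\exp(-(1+o(1))L\log L)$ \cite[\S7.1]{MV}, which is $O(x/\log x)$. Any other element of $\cM$ can be written as $sm'$, with $m'\in\cM$ and with $s\in\cA\cup\cB$ larger than $y$. By Lemma~\ref{lem:generators}(1), the case $s\in\cA$ accounts for $O(xy^{-1/4})$ integers up to $x$. By Lemma~\ref{lem:generators}(2), the case $s\in\cB$ accounts for
\[
\ll\sum_{m'\in\cM,\ m'\leq x/y}\frac{x}{m'\log y}\leq\frac{xL}{\log x}\sum_{m'\in\cM,\ m'\leq x}\frac1{m'}
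\]
integers. We conclude by \eqref{eq:recip}.
\end{proof}

\subsection{The sum over fields}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Let $F$ range over the trace fields of congruence surfaces that have degree at most $e$. By Lemma~\ref{lem:disc}(2) and $\mathrm L(e)$, there is a $\theta>0$ for which $\sum_Fb_F^{-1+\theta}$ converges, and the numbers $b_F$ are bounded away from zero. By Lemma~\ref{lem:inM}, the number of genera up to $x$ is at most
\[
\sum_F\#\{m\in\cM:m\leq x/b_F\}.
\]
By Proposition~\ref{prop:M}, the fields with $b_F\leq\sqrt x$ contribute at most $x(\log x)^{-1+o(1)}\sum_F1/b_F$. The remaining fields contribute at most
\[
x\sum_{b_F>\sqrt x}\frac1{b_F}\ll x^{1-\theta/2}.
\]
This proves the upper bound.

For the lower bound, take an indefinite quaternion division algebra over $\Q$ and a torsion-free principal congruence subgroup in it, of genus $g_0$. By strong approximation, it surjects onto $\PSL(2,\F_p)$ for all large primes $p$. The preimage of a Borel subgroup is a congruence group of genus $1+(g_0-1)(p+1)$. These groups give $\gg x/\log x$ genera up to $x$.
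\end{proof}

\begin{remark}\label{rem:limit}
By Corollary~\ref{cor:fields}, a negative answer to (Q) would follow if only $o(x/\log x)$ totally real fields were trace fields of arithmetic surfaces of genus at most $x+1$. In view of \eqref{eq:zeta}, this asks for a saving over $X^{3/2}$ in the number of totally real fields of discriminant at most $X$ in each degree, together with uniformity in the degree. We do not know such a bound even for sextic fields.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AM}
E.~Albers and N.~Miller, \emph{On the genus of congruence surfaces from maximal orders}, preprint, 2019.

\bibitem{BGLS}
M.~Belolipetsky, T.~Gelander, A.~Lubotzky, and A.~Shalev, \emph{Counting arithmetic lattices and surfaces}, Ann. of Math. (2) \textbf{172} (2010), 2197--2221.

\bibitem{Bha05}
M.~Bhargava, \emph{The density of discriminants of quartic rings and fields}, Ann. of Math. (2) \textbf{162} (2005), 1031--1063.

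\bibitem{Bha10}
M.~Bhargava, \emph{The density of discriminants of quintic rings and fields}, Ann. of Math. (2) \textbf{172} (2010), 1559--1591.

\bibitem{BSTTTZ}
M.~Bhargava, A.~Shankar, T.~Taniguchi, F.~Thorne, J.~Tsimerman, and Y.~Zhao, \emph{Bounds on $2$-torsion in class groups of number fields and integral points on elliptic curves}, J. Amer. Math. Soc. \textbf{33} (2020), 1087--1099.

\bibitem{Bor}
A.~Borel, \emph{Commensurability classes and volumes of hyperbolic $3$-manifolds}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{8} (1981), 1--33.

\bibitem{CF}
T.~Chinburg and E.~Friedman, \emph{The smallest arithmetic hyperbolic three-orbifold}, Invent. Math. \textbf{86} (1986), 507--527.

\bibitem{CDO}
H.~Cohen, F.~Diaz y Diaz, and M.~Olivier, \emph{Enumerating quartic dihedral extensions of $\Q$}, Compositio Math. \textbf{133} (2002), 65--93.

\bibitem{CWZ}
J.~A. Csirik, J.~L. Wetherell, and M.~E. Zieve, \emph{On the genera of $X_0(N)$}, preprint, arXiv:math/0006096.

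\bibitem{DH}
H.~Davenport and H.~Heilbronn, \emph{On the density of discriminants of cubic fields. II}, Proc. Roy. Soc. London Ser. A \textbf{322} (1971), 405--420.

\bibitem{Erd}
P.~Erd\H{o}s, \emph{On the normal number of prime factors of $p-1$ and some related problems concerning Euler's $\varphi$-function}, Quart. J. Math. Oxford \textbf{6} (1935), 205--213.

\bibitem{Hup}
B.~Huppert, \emph{Endliche Gruppen I}, Grundlehren Math. Wiss. \textbf{134}, Springer, Berlin, 1967.

\bibitem{KM}
D.~A. Kazhdan and G.~A. Margulis, \emph{A proof of Selberg's hypothesis}, Mat. Sb. (N.S.) \textbf{75} (1968), 163--168.

\bibitem{LMR}
D.~D. Long, C.~Maclachlan, and A.~W. Reid, \emph{Arithmetic Fuchsian groups of genus zero}, Pure Appl. Math. Q. \textbf{2} (2006), 569--599.

\bibitem{MV}
H.~L. Montgomery and R.~C. Vaughan, \emph{Multiplicative Number Theory I. Classical Theory}, Cambridge Stud. Adv. Math. \textbf{97}, Cambridge Univ. Press, 2007.

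\bibitem{Ser}
J.-P. Serre, \emph{Cohomologie des groupes discrets}, in: Prospects in Mathematics, Ann. of Math. Stud. \textbf{70}, Princeton Univ. Press, 1971, 77--169.

\bibitem{Voi}
J.~Voight, \emph{Quaternion Algebras}, Grad. Texts in Math. \textbf{288}, Springer, Cham, 2021.

\bibitem{Wil}
A.~Wiles, \emph{The Iwasawa conjecture for totally real fields}, Ann. of Math. (2) \textbf{131} (1990), 493--540.

\end{thebibliography}
\end{document}
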